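\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\ga}{\gamma}
\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nov}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BSut}{\mathbf{BSut}}
\newcommand{\Mod}{\mathbf{Mod}^{\pm}}
\newcommand{\SHM}{\mathbf{SHM}}
\newcommand{\SHI}{\mathbf{SHI}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Sutured monopole and instanton Floer homology as topological quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
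Li's gluing and cobordism maps in sutured monopole and instanton Floer homology are defined up to a unit of a Novikov ring and up to a non-zero complex number, respectively. We lift them to maps that are well defined up to sign, with untwisted integer coefficients in the monopole case, and show that they form symmetric monoidal functors. We prove Li's conjecture on the trace cobordism. We also show that the remaining sign cannot be removed.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main theorems and background}

Kronheimer and Mrowka \cite{KM10} defined the monopole and instanton Floer homology of a balanced sutured manifold by embedding it in a closed manifold, called a closure. Baldwin and Sivek \cite{BS15} related different closures by canonical isomorphisms, and Li \cite{Li} constructed gluing maps and cobordism maps. All of these maps are defined only up to a unit of the coefficient ring, which is a Novikov ring for monopoles and $\C$ for instantons. In this paper we determine how much of this ambiguity can be removed.

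Let $\BSut$ be Juh\'asz's category of balanced sutured manifolds and sutured cobordisms. Let $\Mod_\Lambda$ be the category of $\Z/2$-graded $\Lambda$-modules and homogeneous maps up to an overall sign. Both are recalled in section \ref{sec:prelim}.

\begin{thm}[Sutured cobordism maps]\label{thm:main}
Let $k$ be $\Z$ or a field. There are lax symmetric monoidal functors
$$\SHM(-;k):\BSut\ra\Mod_k,\qquad \SHI:\BSut\ra\Mod_{\R}$$
with the following properties.

(1). The module $\SHM(M,\ga;k)$ is isomorphic to the untwisted sutured monopole homology over $k$, and $\SHI(M,\ga)\otimes\C$ is isomorphic to the sutured instanton homology.

(2). After extending scalars from $\Z$ to the Novikov ring, respectively from $\R$ to $\C$, and passing to maps modulo units, these functors give the systems of \cite{BS15} and the cobordism maps of \cite{Li}.

(3). The product $\SHM(M_1;k)\otimes\SHM(M_2;k)\ra\SHM(M_1\sqcup M_2;k)$ is an isomorphism whenever one factor is free. The product on $\SHI$ is always an isomorphism.

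In particular, $\SHM(-;\mathbb F_2)$ is a symmetric monoidal functor to vector spaces, with no ambiguity at all.
\end{thm}

\begin{cor}[Gluing maps]\label{cor:gluing}
Suppose $(M,\ga)$ is a sutured submanifold of $(M',\ga')$, both balanced, and $\xi$ is a contact structure on $M'\setminus{\rm int}(M)$ with convex boundary and dividing set $\ga\cup\ga'$. Then Li's gluing map lifts to a map
$$\Phi_\xi:\SHM(-M,-\ga;\Z)\ra\SHM(-M',-\ga';\Z),$$
well defined up to sign. Up to sign, it is the identity for an invariant collar, it satisfies $\Phi_{\xi\cup\xi'}=\Phi_{\xi'}\circ\Phi_\xi$, and it is the composition of the handle maps of any contact handle decomposition. The same holds for $\SHI$.
\end{cor}

Write $M^*=(-M,\ga)$. The identity cobordism of $M$ can also be read as a trace cobordism $\mathcal T_M:M\sqcup M^*\ra\emptyset$ and as a cotrace cobordism $\mathcal C_M:\emptyset\ra M^*\sqcup M$. The next theorem proves \cite[Conjecture 5.13]{Li}.

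\begin{thm}[Trace and cotrace]\label{thm:trace}
Let $Y$ be a closure of $M$. Up to a unit, $\mathcal T_M$ induces the duality pairing between the Floer groups of $Y$ and $-Y$, and $\mathcal C_M$ induces the corresponding copairing. This holds for monopoles with Novikov coefficients, for $\SHM(-;k)$, and for $\SHI$.
\end{thm}

So the trace cobordism singles out a pairing which is well defined up to sign. By functoriality, turning a cobordism around gives the adjoint map up to sign. One would finally like to remove the sign, but this is impossible.

\begin{thm}[The sign is necessary]\label{thm:sign}
Suppose $2\neq0$ in $k$. No functor from $\BSut$ to $k$-modules agrees with $\SHM(-;k)$ up to sign on every morphism. The same holds for $\SHI$.
\end{thm}

The closest earlier results are the following. For each fixed genus of closure, Baldwin and Sivek proved that the untwisted monopole groups are natural up to sign \cite[Theorem 1.10]{BS15}. In \cite[section 1.4]{BS15} they asked whether the units can be removed in general, and whether the untwisted systems of different genera can be identified. Li remarked that most of his construction works over $\Z$ in a fixed large genus, and asked about the units in \cite[section 1.3]{Li}. A fixed genus does not give a functor on all of $\BSut$, and products change the genus. Theorem \ref{thm:main} identifies the untwisted systems in all sufficiently large genera. For instantons, the earlier naturality results hold only up to $\C^\times$, even in a fixed genus; see \cite{TY} for a recent account.

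In sutured Heegaard Floer homology over $\mathbb F_2$, the gluing maps are due to Honda, Kazez and Mati\'c \cite{HKM08}, the cobordism maps to Juh\'asz \cite{Ju}, and the trace formula to Juh\'asz and Zemke \cite{JZ}. An unavoidable sign in that theory over $\Z$ was found in \cite{HKM08}.

\subsection{Outline of the proof}

We first construct a functor $\cS$ with Novikov coefficients, defined up to sign. As in \cite{BS15}, closures of the same genus are compared by $2$-handle cobordisms. Excision along tori gives a commutative and associative product, and multiplication by one fixed element changes the genus. This is section \ref{sec:nat}.

In section \ref{sec:handles} we assign a map to each factorization of a cobordism into elementary pieces, using the handle maps of \cite{BS16a,BS16b,Li}. When the source is empty, the Giroux correspondence shows that the factorization does not matter; this is the argument used for the contact class in \cite{BS16b}. In section \ref{sec:cob} we compute the cotrace map, and use it to reduce the general case to that of an empty source. The reduction is in the spirit of Zarev's join map \cite{Za}.

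Section \ref{sec:int} descends to $\Z$. The difficulty is that excision along tori requires local coefficients. An Eckmann--Hilton argument shows that the product is unchanged, up to a unit, by the substitution $t\mapsto t^s$. Letting $s\ra\infty$ shows that it is a unit times a map defined over $\Z$.

Section \ref{sec:inst} treats instantons. There a relation among Dehn twists acts by a real number, which need not be $\pm1$. Harer's computation of the second homology of the mapping class group shows that this number is removed by rescaling every cobordism map by an exponential of its Euler characteristic and signature.

\subsection{Further questions}

We do not prove that $\SHM(-;\mathbb F_2)$ is isomorphic, as a functor, to the TQFT of Juh\'asz. This would require comparing the monopole and Heegaard Floer cobordism maps. We also do not compute the two rescaling constants of section \ref{sec:inst}. Finally, it would be interesting to describe the orientation data that must be added to $\BSut$ to fix the sign.

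\section{Preliminaries}\label{sec:prelim}
\subsection{Modules up to sign}

An object of $\Mod_\Lambda$ is a $\Z/2$-graded $\Lambda$-module. A morphism is an even or odd homomorphism, with $f$ identified with $-f$. Tensor products of maps, and the symmetry $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$, follow the Koszul rule. This makes $\Mod_\Lambda$ symmetric monoidal. A family of objects with a transitive system of isomorphisms determines an object up to unique isomorphism. \emph{From now on, an equality of maps means an equality in $\Mod_\Lambda$.}

Let $\Nov$ be the Novikov ring of series $\sum n_\alpha t^\alpha$, with $n_\alpha\in k$ and $\alpha\in\R$, having finitely many non-zero terms below each exponent. An \emph{integral unit} is the image in $\Nov$ of a series with integer coefficients and lowest coefficient $\pm1$. We write $\doteq$ for equality up to an integral unit. Generators of rank one Floer groups will always be chosen for $k=\Z$, and then used for all $k$. In sections \ref{sec:nat} to \ref{sec:cob} we take $\Lambda=\Nov$.

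\subsection{Monopole Floer homology}

Let $Y$ be a closed oriented $3$-manifold and $\zeta\subset Y$ a $1$-cycle. Let $R\subset Y$ be a closed oriented surface which meets every component of $Y$ and whose components $R_i$ have genus at least $2$. We write
$$H(Y)=HM(Y|R;\Gamma_\zeta),\qquad L(Y)=HM(Y|R;k)$$
for the twisted and untwisted groups, summed over the spin${}^c$ structures with $c_1[R_i]=2g(R_i)-2$ for all $i$. By the adjunction inequality it is equivalent to require $c_1[R]=-\chi(R)$. These modules are finitely generated. We use the following facts.

\medskip
(H1). \emph{Functoriality} \cite{KM07}, \cite[section 2]{KM10}. A cobordism $W$ with a $2$-chain $\nu$ joining the cycles induces a morphism in $\Mod_\Lambda$, which depends only on $W$ and the class of $\nu$ relative to its boundary. The ends may be disconnected or empty. The complex of a disjoint union is the graded tensor product, and the maps respect composition, disjoint union and permutation of components. By the index formula, the degrees of two cobordisms with the same ends differ by the difference of their values of $(\chi+\sigma)/2$, and a closed manifold has degree $(\chi+\sigma)/2$ mod $2$. In all compositions below, the surface in the intermediate manifold is homologous to surfaces of the same Euler characteristic in the ends, so the composition law restricts to our summands.

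(H2). \emph{Surface bundles} \cite[Lemmas 4.7 and 4.9]{KM10}, \cite[section 4 and Appendix B]{BS15}. If $Y$ fibers over $S^1$ with fiber $R$, then $H(Y)$ and $L(Y)$ are free of rank one. A $2$-handle attached along a non-separating curve in a fiber, with framing $-1$ relative to the fiber, induces an isomorphism on $L$.

(H3). \emph{Excision} \cite[section 3]{KM10}. Let $\Sigma_1,\Sigma_2\subset Y$ be disjoint, homologically independent, connected surfaces, both identified with $\Sigma$. Attaching the product of $\Sigma$ and a $2$-dimensional $1$-handle to $Y\times I$ gives a cobordism to the manifold obtained by cutting along the $\Sigma_i$ and regluing crosswise. It induces an isomorphism in two cases. In the first, the $\Sigma_i$ are components of $R$, disjoint from $\zeta$; this case also holds for $L$. In the second, the $\Sigma_i$ are tori, each meeting $\zeta$ in one point and $R$ in one circle, and $\zeta$ and $R$ are cut and reglued along with $Y$.

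(H4). \emph{Exact triangle} \cite[Theorem 1.1]{QY}. Three fillings of a knot complement along slopes of pairwise distance one have untwisted groups, over $\Z$, which form an exact triangle. The maps are signed sums of cobordism maps, so the triangle restricts to $L$ when $R$ misses the knot.

\subsection{Sutured cobordisms}

We follow the conventions of \cite{Ju,Li}, allow the empty sutured manifold, and often omit $\ga$ from the notation. A morphism $M_0\ra M_1$ in $\BSut$ is a diffeomorphism class of triples $\cW=(W,Z,[\xi])$. Here $W$ is a compact oriented $4$-manifold without closed components, $\partial W=-M_0\cup Z\cup M_1$, and $[\xi]$ is a deformation class of contact structures on $Z$ with convex boundary and dividing set $\ga_0\cup\ga_1$. We allow components of $Z$ to be closed or to miss $M_0$.

The same triple can be read as a morphism $M_1^*\ra M_0^*$, which we call $\cW$ \emph{turned around}. The trace and cotrace satisfy
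\begin{equation}\label{eq:zigzag}
(\mathcal T_M\sqcup\id)\circ(\id\sqcup\mathcal C_M)=\id_M,\qquad
(\id\sqcup\mathcal T_M)\circ(\mathcal C_M\sqcup\id)=\id_{M^*}.
\end{equation}
A cobordism is \emph{special} if $Z=\partial M_0\times I$ and $\xi$ is $I$-invariant. The \emph{boundary cobordism} of a sutured submanifold $M_0\subset M_1$ with a contact structure on its complement has $W=M_1\times I$; the gluing maps are the maps of such cobordisms.

We use two facts from contact topology. Decompositions are understood up to invariant collars.

\medskip
(C1). Every $(Z,\xi)$ has a decomposition into contact handles relative to $\partial M_0$, in order of increasing index \cite{Gi91}, \cite[section 3]{JZ}.

(C2). Any two partial open books of a contact manifold with convex boundary, or open books of a closed one, are related by positive stabilizations, their inverses, and isotopy \cite[Theorem 1.3]{HKM09}, \cite{Gi02}; see also \cite{BHH,LV}. In the associated handle decomposition, a positive stabilization inserts a canceling pair of contact handles of index $1$ and $2$ \cite[Lemma 4.7]{JZ}.

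\section{Naturality up to sign}\label{sec:nat}
\subsection{Closures of the same genus}

Fix a once-punctured torus $T_0$ with oriented curves $c$ and $\eta$ meeting once.

\begin{defn}
A \emph{closure} of $(M,\ga)$ is given by a triple $(T,j,h)$ as follows.

(1). $T$ is a compact connected oriented surface of genus at least $6$, with $\partial T$ identified with $-\ga$. Gluing $T\times[-1,1]$ to $M$ along a neighborhood of $\ga$ gives a manifold with boundary components $R_+$ and $R_-$.

(2). The \emph{marking} $j:T_0\ra{\rm int}(T)$ is an orientation preserving embedding. We identify $T_0$ with its image.

(3). $h:R_+\ra R_-$ is an orientation preserving diffeomorphism which is the identity on $T_0$.

Attach the \emph{neck} $R_+\times[0,1]$, using the identity at $0$ and $h$ at $1$, and call the result $Y_h$. It contains $T_0\times S^1$. The surface $R$ is a level of the neck, the cycle is the copy of $\eta$ in $R$, and the \emph{genus} of the closure is $g(R)$. We call $X=Y_h\setminus{\rm int}(M)$ the \emph{cap}.
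\end{defn}

Let $G$ be the mapping class group of $R_+\setminus{\rm int}(T_0)$ relative to the boundary. For fixed $(T,j)$, it acts freely and transitively on the isotopy classes of $h$. The components of the diffeomorphism group are contractible \cite{ES}, so the class of $h$ determines $Y_h$ up to a diffeomorphism which is unique up to isotopy. Recall that the mapping class group of a compact surface of genus at least $2$ is generated by Dehn twists along non-separating curves \cite{FM}.

Let $a\subset R_+\setminus T_0$ be non-separating. A $(-1)$-framed $2$-handle along a copy of $a$ in the neck gives the \emph{twist cobordism} and its map
$$\Theta_a:H(Y_h)\ra H(Y_{h\tau_a}),$$
where $\tau_a$ is the Dehn twist of the appropriate handedness and $\nu=\eta\times I$. Once $\Theta_a$ is known to be invertible, a word $\omega$ in the $\tau_a^{\pm1}$ gives a map $\Theta_\omega:H(Y_h)\ra H(Y_{h\omega})$.

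\begin{lem}\label{lem:relator}
The maps $\Theta_a$ are isomorphisms. If $\omega$ represents the identity of $G$, then $\Theta_\omega=\id$.
\end{lem}

\begin{proof}
For $\varphi\in G$, let $B_\varphi$ be the mapping torus of $\varphi$ acting on $R_+$, with the zero cycle. Excision along a level of the neck and a fiber gives an isomorphism $\cE_{h,\varphi}:H(Y_h)\otimes H(B_\varphi)\ra H(Y_{h\varphi})$. Sliding the attaching circle through the excision cobordism gives
\begin{equation}\label{eq:slide}
\Theta_a\circ\cE_{h,\varphi}=\cE_{h,\varphi\tau_a}\circ(\id\otimes\Theta_a).
\end{equation}
So $\Theta_a$ is invertible by (H2). Moreover, if $\omega$ is a relator then $\Theta_\omega$ is multiplication by the scalar $\lambda(\omega)$ by which $\omega$ acts on the line $H(B_{\id})$. This action comes from the untwisted theory over $\Z$ by extension of scalars. Hence $\lambda(\omega)=\pm1$.
\end{proof}

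Suppose $(T,j,h)$ and $(T',j',h')$ are closures of $M$ of the same genus. Choose a diffeomorphism $C:T\ra T'$ which is the identity on the boundary and has $Cj=j'$. It gives a diffeomorphism $C_*:Y_h\ra Y_{ChC^{-1}}$ which is the identity on $M$. Choose a word $\omega$ with $ChC^{-1}\omega=h'$, and define the \emph{canonical map} to be $\Theta_\omega\circ C_*$.

\begin{prop}\label{prop:canonical}
The canonical maps are independent of the choices and form a transitive system.
\end{prop}

\begin{proof}
The choice of $\omega$ does not matter, by Lemma \ref{lem:relator}. A diffeomorphism $C_*$ carries twist cobordisms to twist cobordisms, so the maps defined by $C$ and $C'$ compose to the map defined by $C'C$. It remains to show that a self-diffeomorphism $C$ of $(T,j)$ defines the identity of $H(Y_h)$. We may assume $C=\tau_b$, with $b\subset T\setminus T_0$ non-separating.

Write $h=h_0\tau_b$, and attach a $(-1)$-framed $2$-handle to $Y_{h_0}$ along $b\times\{0\}\subset T\times[-1,1]$. Pushing the curve up into the neck identifies this cobordism with a twist cobordism $\Theta^+$ ending at $Y_{h_0\tau_b}$. Pushing it down identifies it with a twist cobordism $\Theta^-$ ending at $Y_{\tau_bh_0}$. The two identifications of the outgoing end differ by $C_*$, and both isotopies avoid $T_0\times S^1$. Thus $\Theta^-=C_*\circ\Theta^+$. The map defined by $C$ is $\Theta^+\circ(\Theta^-)^{-1}\circ C_*$, which is the identity.
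\end{proof}

\begin{lem}\label{lem:marking}
Suppose $h$ is the identity on a connected subsurface $U\subset{\rm int}(T)$ of genus at least $3$. If $j,j'$ are markings in $U$ with the same oriented curve $\eta$, then the canonical map from $(T,j,h)$ to $(T,j',h)$ is the identity of $H(Y_h)$.
\end{lem}

\begin{proof}
Let $G_U$ be the mapping class group of the complement in $U$ of a neighborhood of $\eta$. It acts on $H(Y_h)$ through $C\mapsto C_*$. By Proposition \ref{prop:canonical}, a twist along a non-separating curve in $U\setminus j(T_0)$ acts as the identity. The non-separating twists generate $G_U$ and are all conjugate, so $G_U$ acts trivially. Finally, some $C\in G_U$ carries $j$ to $j'$, up to an isotopy preserving $\eta$, and the canonical map is $C_*$.
\end{proof}

\subsection{Products and change of genus}

Let $Y_i$ be a closure of $M_i$, for $i=1,2$. Excision along the two tori $c\times S^1$ gives a closure $Y_1*Y_2$ of $M_1\sqcup M_2$, of genus $g_1+g_2-1$, and an isomorphism
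$$m:H(Y_1\sqcup Y_2)\ra H(Y_1*Y_2).$$
The cobordism is obtained by attaching a \emph{round handle} to the caps. The two copies of $T_0$ become a twice-punctured torus containing the new curve $\eta$. We fix, once and for all, a marking of this surface with that curve $\eta$.

\begin{lem}\label{lem:product}
The map $m$ commutes with the canonical maps. Up to canonical maps, it is commutative and associative.
\end{lem}

\begin{proof}
The diffeomorphisms $C_*$ and the twist cobordisms are trivial on $T_0\times S^1$. So they commute with the round handle, and give moves of the same kind on $Y_1*Y_2$. This proves the first claim.

We may therefore assume that each gluing map is the identity on a subsurface of genus $3$ containing the marking. By Lemma \ref{lem:marking}, the marking of a product may then be changed within the resulting subsurface, as long as $\eta$ is kept. Commutativity follows because the round handle is symmetric in its two feet. For associativity, mark both $Y_1*Y_2$ and $Y_2*Y_3$ using a parallel copy of the curve $c$ of $Y_2$. Then both bracketings are the cobordism obtained by attaching two round handles along parallel tori in $Y_2$.
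\end{proof}

Let $Y_e$ be the product of a marked surface of genus $2$ with $S^1$, and fix a generator $e\in H(Y_e)$. Although its genus is small, we allow $Y_e$ as one factor of a product. Lemma \ref{lem:product} still holds with the same proof, since no move is applied to that factor. The \emph{stabilization} $m(-\otimes e)$ is an isomorphism which raises the genus by one and commutes with the canonical maps.

\begin{defn}
Let $\cS(M)$ be the object of $\Mod_\Lambda$ determined by the groups $H(Y)$ of all closures of $M$, the canonical maps, and the stabilizations.
\end{defn}

By Lemma \ref{lem:product}, $m$ commutes with stabilization in each variable. So it defines a commutative and associative product
$$\boxtimes:\cS(M_1)\otimes\cS(M_2)\ra\cS(M_1\sqcup M_2).$$
By the K\"unneth theorem, this is an isomorphism when one factor is free. The module $\cS(\emptyset)$ is free of rank one, so it has a generator $1$, unique up to sign, with $1\boxtimes1=1$. The map $-\boxtimes1$ is an invertible idempotent, and hence is the identity. We use $1$ to identify $\cS(\emptyset)$ with $\Lambda$.

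The round handle can also be used when two parts of the boundary of a single sutured manifold are given separate caps. By (H3), it identifies the Floer group of the resulting closed manifold with $\cS$ of the sutured manifold.

\section{Handle maps and cancellation}\label{sec:handles}
\subsection{Elementary cobordisms}

We assign maps to four kinds of \emph{elementary cobordisms}.

(1). A diffeomorphism $f:M\ra M'$ transports closures, and so gives a map $\cS(f)$.

(2). If $W:M\ra M'$ is special, then a cap $X$ for $M$ is also a cap for $M'$. Let $F_W$ be the map of the cobordism $W\cup(X\times I)$.

(3). Let $P$ be a compact oriented surface without closed components. Glue $P\times[-1,1]$ to $M$ by identifying finitely many arcs in $\partial P$ with arcs in $\ga$, and call the result $M_P$. This is the same as attaching contact $0$- and $1$-handles; let $P^+:M\ra M_P$ be the boundary cobordism. A closure of $M_P$ with surface $T$ is a closure of $M$ with surface $T\cup P$. We assign to $P^+$ the map $\iota_P$ given by the identity of this common closure.

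(4). Let $P^-:M_P\ra M$ be obtained by turning around $P^+:M^*\ra M_P^*$. We assign to it $\iota_P^{-1}$.

\begin{lem}\label{lem:elementary}
These maps are well defined, are natural under diffeomorphisms, and respect compositions of cobordisms of the same kind. The map $\cS(f)$ depends only on the isotopy class of $f$. The map $F_W$ commutes with $\iota_P$, when $W$ is extended over the new piece as a product. If $\cW$ is elementary, then
$$\boxtimes\circ(\cS(\cW)\otimes\id)=\cS(\cW\sqcup\id)\circ\boxtimes.$$
\end{lem}

\begin{proof}
Twist cobordisms, round handles and the maps $C_*$ are supported in the cap. Each of them commutes with a special cobordism, because the two compositions are the same $4$-manifold with the same $2$-chain. Each of them, when performed on a closure of $M_P$, is a move of the same kind on the corresponding closure of $M$. This proves everything except isotopy invariance.

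Let $f_s$ be an isotopy of $(M,\ga)$ starting at the identity. Extend the induced isotopy of $\partial T$ to an isotopy of $T$ supported near $\partial T$. Together these give an isotopy of $Y_h$, fixed near $\eta$, from the identity to a diffeomorphism representing $\cS(f_1)$.
\end{proof}

The same isotopy argument shows that if $P$ is a disk attached along one arc, then $\iota_P$ is the map of the evident diffeomorphism $M\ra M_P$.

The boundary cobordism of a contact $2$-handle is a composition $P^-\circ W$. Here $W$ is the trace of surgery on a push-off of the attaching circle, with the framing given by $\partial M$, and $P$ is a band \cite[Proposition 3.8]{Li}. Similarly, for a contact $3$-handle, $W$ is a $4$-dimensional $3$-handle and $P$ is a disk. The resulting maps are the handle maps of \cite{BS16a,BS16b,Li}. The next lemma is \cite[Lemma 3.12]{Li} without the unit.

\begin{lem}\label{lem:cancel}
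Let $M_1$ be obtained from $M$ by attaching a contact $1$-handle, and $M_2$ from $M_1$ by attaching a canceling contact $2$-handle. Let $\psi:M\ra M_2$ be the diffeomorphism supported near the handles. Then the composition of the two handle maps is $\cS(\psi)$.
\end{lem}

\begin{proof}
Let $\delta$ be the belt circle of the $1$-handle and $\beta$ the attaching circle of the $2$-handle. As in \cite[Lemma 3.12]{Li}, $\beta$ is obtained by a Dehn twist along $\delta$ from a curve $b\subset R_\pm(\ga_1)$ which runs once over the handle. In the interior of $M_1$, the surgery on $\beta$ is isotopic to $(-1)$-surgery on $b$. Let $M_b$ be the surgered manifold and $W$ the trace of the surgery.

There is a diffeomorphism $d:M_1\ra M_b$, supported near $b$, which is a Dehn twist along $b$ on the boundary. In a closure, $b$ is non-separating in $R\setminus T_0$, since the cocore arc of the handle closes up in $T\setminus T_0$. Pushing $b$ into the neck identifies $W\cup(X\times I)$ with a twist cobordism, and identifies its outgoing end with a closure of $M_1$ by means of $d$. Twist maps are canonical maps, so $F_W=\cS(d)$.

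The manifold $M_b$ is $M_2$ with a contact $1$-handle attached, whose cocore disk is bounded by $\beta$. Since $b$ and $\delta$ meet once, the braid relation gives $d(\delta)=\beta$. Both cocore disks are meridian disks of a solid torus neighborhood of $b$ and the handle. So, after an isotopy, $d$ carries one $1$-handle to the other. It then restricts to a diffeomorphism $M\ra M_2$ supported in a half-ball around the arc $b\cap M$. By the theorems of Smale and Cerf on diffeomorphisms of the disk and the ball, this is isotopic to $\psi$. The naturality of $\iota$ now gives $\iota^{-1}\circ F_W\circ\iota=\cS(\psi)$.
\end{proof}

\subsection{Cobordisms with empty source}

A \emph{word} $w$ is a composable sequence of elementary cobordisms. It represents a morphism of $\BSut$, and its \emph{value} $\cS(w)$ is the composition of the assigned maps. A word is \emph{sorted} if, apart from diffeomorphisms, it has the form
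\begin{equation}\label{eq:sorted}
P_1^-\circ W\circ P_0^+.
\end{equation}
A sorted word for $(W,Z,[\xi])$ amounts to a splitting $Z=Z_0\cup Z_1$ along a convex surface, where $Z_i$ is a collar of $\partial M_i$ together with $P_i\times[-1,1]$. The middle factor is $W$ with its corner moved to that surface. By (C1), every cobordism has a sorted word: take $Z_0$ to be the collar together with the handles of index $0$ and $1$.

Every word can be sorted without changing its cobordism or its value. Indeed, break each $P$ into single disks and bands. Diffeomorphisms move past everything by naturality. A special cobordism commutes with $P^\pm$, since it is a product near the boundary. A factor $P^-$ followed by $P'^+$ can be exchanged with it, once their attaching arcs are made disjoint by an isotopy. By Lemma \ref{lem:elementary}, these moves preserve the value.

\begin{prop}\label{prop:states}
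Two words which represent the same cobordism $\emptyset\ra M$ have the same value.
\end{prop}

\begin{proof}
We may assume that both words are sorted. Now $Z_0=P_0\times[-1,1]$ is a union of contact handlebodies, and $Z_1$ is the complement of a neighborhood of a graph, so it meets each component of $Z$ in a connected set. The splitting is thus a partial open book on each component of $Z$ with boundary, and an open book on each closed component. Isotopic splittings give the same value by Lemma \ref{lem:elementary}.

By (C2), it remains to consider a positive stabilization. In \eqref{eq:sorted}, insert after $P_0^+$ the word of the corresponding canceling pair, followed by $\psi^{-1}$. The inserted word represents the identity cobordism, and its value is the identity by Lemma \ref{lem:cancel}. Sorting the new word only moves a special cobordism and a diffeomorphism, and produces the word of the stabilized splitting.
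\end{proof}

\section{The cobordism maps}\label{sec:cob}
\subsection{The cotrace}\label{sec:cotrace}

In this subsection $M$ is non-empty and $\ga$ is connected. Then $\Sigma=\partial M$ is connected, and $R_\pm(\ga)$ have the same genus $n$. Let $Q=\Sigma\times I$, with sutures $\ga\times\partial I$. The manifold $M\times I$ gives special cobordisms
$$V_M:Q\ra M^*\sqcup M,\qquad V'_M:M\sqcup M^*\ra Q^*.$$
We have $\mathcal C_M=V_M\circ\mathcal Q$, where $\mathcal Q:\emptyset\ra Q$ is the boundary cobordism of the invariant contact structure. By Proposition \ref{prop:states}, $\mathcal Q$ defines a homogeneous element $\theta\in\cS(Q)$, up to sign.

Let $Y=M\cup X$ be a closure. Then $-Y$, with the surface $R$ and the cycle $-\eta$, is a closure of $M^*$ with cap $-X$; its marking is $j$ composed with the involution $-1$ of $T_0$. Capping $Q$ with $X$ and $-X$ gives the double $DX=\partial(X\times I)$, and $H(DX)$ is identified with $\cS(Q)$. The manifold $X\times I$, with the chain $\eta\times I$, defines
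$$[X]\in\cS(Q),\qquad [X]^\vee:\cS(Q^*)\ra\Lambda.$$
Since $Y\times I=(M\times I)\cup(X\times I)$, the element $F_{V_M}[X]$ is the copairing of $Y$, and $[X]^\vee\circ F_{V'_M}$ is its pairing. Both are the maps of $Y\times I$.

Let $\Pi=R_+(\ga)\times[-1,1]$ be the product sutured manifold, and identify its sutured boundary with that of $M$. The objects $Q$, $\theta$ and $[X]$ are the same for $\Pi$ as for $M$.

\begin{lem}\label{lem:generators}
The map $F_{V_\Pi}:\cS(Q)\ra\cS(\Pi^*\sqcup\Pi)\cong\Lambda$ sends both $[X]$ and $\theta$ to generators.
\end{lem}

\begin{proof}
The closure $\Pi\cup X$ is a surface bundle. Its pairing and copairing compose to the identity of a free module of rank one, so the copairing is a generator.

Next let $P=R_+(\ga)$, so that we have $P^+:\emptyset\ra\Pi$ and $P^-:\Pi\ra\emptyset$, and likewise for $\Pi^*$. In $\BSut$ we have $(P^-\sqcup P^-)\circ\mathcal C_\Pi=P^-\circ P^+$. The right side has value $\iota_P^{-1}\iota_P=\id$. By Proposition \ref{prop:states}, the image of $\theta$ is a generator.
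\end{proof}

\begin{lem}\label{lem:rank}
The module $\cS(Q)$ is free of rank two, with one generator in each degree.
\end{lem}

\begin{proof}
Let $D\subset\Sigma$ be a small disk meeting $\ga$ in an arc, and let $Q_0=(\Sigma\setminus{\rm int}(D))\times I$. Join the two arcs $(\ga\setminus D)\times\partial I$ by two arcs in $\partial D\times I$, each making a half turn. The two directions of turning give sutures $\ga_+$ and $\ga_-$ on $Q_0$, which differ by a Dehn twist along $K=\partial D\times\{\frac12\}$.

Both $(Q_0,\ga_\pm)$ are product sutured manifolds. To see this, choose $2n$ arcs in each of $R_+(\ga)\setminus D$ and $R_-(\ga)\setminus D$, with ends on $\partial D$, which cut these surfaces into disks. Their products with $I$ are $4n$ disks, each meeting the suture twice. Decomposing along them leaves a ball with one suture.

Attaching a contact $2$-handle to $(Q_0,\ga_+)$ along $K$ gives $Q$. So $0$-surgery on a push-off of $K$ gives $Q$ with a contact $1$-handle attached. The $\infty$-surgery is $(Q_0,\ga_+)$, and one of the $(\pm1)$-surgeries is $(Q_0,\ga_-)$. Take $k=\Z$, close up with a common cap, and apply (H2) and (H4). The untwisted group $L$ of a closure of $Q$ then lies in an exact triangle with two copies of $\Z$, so it is finite or $\Z^2$. Excision with $R\times S^1$ gives $\cS(Q)\cong L\otimes\Nov$ \cite[Lemma 4.9]{KM10}, and Lemma \ref{lem:generators} rules out the finite case. By universal coefficients, $\cS(Q)$ is free of rank two for every $k$.

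The reflection of $DX$ identifies $-DX$ with $DX$. It preserves the oriented surface and reverses the cycle. So the duality pairing becomes a perfect homogeneous pairing of $\cS(Q)$ with itself. Composing this pairing with two copies of the cobordism $X\times I$ gives the double of $X\times I$. That closed manifold has signature $0$ and Euler characteristic $2\chi(X)=\chi(\Sigma)=2-4n$. By (H1) its degree is odd, and therefore the pairing is odd. Hence the two graded pieces have the same rank.
\end{proof}

\begin{prop}\label{prop:cotrace}
We have $\theta=u[X]$ for a unit $u$.
\end{prop}

\begin{proof}
The map $F_{V_\Pi}$ is homogeneous and its target has rank one, so it vanishes on one graded piece of $\cS(Q)$. By Lemma \ref{lem:generators}, $\theta$ and $[X]$ both lie in the other piece. By Lemma \ref{lem:rank} that piece is free of rank one, and both elements generate it.
\end{proof}

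Since $Q^*\cong Q$, the module $\cS(Q^*)$ is free. For any sutured manifold $N$, we can therefore define
\begin{align*}
\beta_N:\cS(M)\otimes\cS(M^*\sqcup N)&\xrightarrow{\ \boxtimes\ }\cS(M\sqcup M^*\sqcup N)\xrightarrow{F_{V'_M\sqcup\id}}\cS(Q^*\sqcup N)\\
&\xrightarrow{\boxtimes^{-1}}\cS(Q^*)\otimes\cS(N)\xrightarrow{[X]^\vee\otimes\id}\cS(N).
\end{align*}

\begin{lem}\label{lem:slant}
For every word $w$ from $N$ to $N'$,
\begin{equation}\label{eq:natural}
\beta_{N'}\circ(\id\otimes\cS(\id\sqcup w))=\cS(w)\circ\beta_N.
\end{equation}
Moreover, for a unit $u$,
\begin{equation}\label{eq:inverse}
\beta_M\circ(\id\otimes\cS(\mathcal C_M))=u\cdot\id.
\end{equation}
\end{lem}

\begin{proof}
Each of the four maps defining $\beta_N$ commutes with the elementary cobordisms of $N$, by Lemma \ref{lem:elementary}. This gives \eqref{eq:natural}.

By Proposition \ref{prop:cotrace}, $\cS(\mathcal C_M)=uF_{V_M}[X]$. Compute \eqref{eq:inverse} using the three separate caps $X$, $-X$ and $X$. This is legitimate because round handles commute with special cobordisms, and because the two bracketings of $Y*(-Y)*Y$ agree by Lemma \ref{lem:product}. The left side becomes $u$ times the composition
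$$H(Y)\ra H(Y\sqcup-Y\sqcup Y)\ra H(Y)$$
of the copairing and the pairing. The composite cobordism is a cylinder.
\end{proof}

\subsection{Functoriality and duality}

\begin{thm}\label{thm:S}
The value of a word depends only on the cobordism it represents. Hence $\cS$ is a lax symmetric monoidal functor $\BSut\ra\Mod_\Lambda$.
\end{thm}

\begin{proof}
Let $w$ represent $\cW:M\ra N$. If $M$ is empty, this is Proposition \ref{prop:states}. Otherwise, attach bands $P$ so that the suture of $M_P$ is connected. Precomposing with $P^-$ changes all values by the same isomorphism, so we may assume that $\ga$ is connected. By Lemma \ref{lem:slant},
$$u\cdot\cS(w)=\beta_N\circ\Big(\id\otimes\cS\big((\id\sqcup w)\circ\mathcal C_M\big)\Big).$$
The word on the right has empty source and represents $(\id\sqcup\cW)\circ\mathcal C_M$. By Proposition \ref{prop:states}, its value depends only on $\cW$. The unit $u$ does not depend on $w$, so $\cS(w)$ depends only on $\cW$.

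Concatenation of words gives the composition law, and the empty word gives the identity. The monoidal structure is $\boxtimes$, which is natural by Lemma \ref{lem:elementary}.
\end{proof}

\begin{prop}\label{prop:trace}
Theorem \ref{thm:trace} holds for $\cS$.
\end{prop}

\begin{proof}
The case $M=\emptyset$ is clear. Suppose $\ga$ is connected. The claim for the cotrace is Proposition \ref{prop:cotrace}. By construction, $\beta_\emptyset$ is the duality pairing of $Y$, and $\beta_{N\sqcup N'}\circ(\id\otimes\boxtimes)=\boxtimes\circ(\beta_N\otimes\id)$. Using the second identity in \eqref{eq:zigzag}, then \eqref{eq:natural}, then \eqref{eq:inverse}, we obtain
\begin{align*}
\beta_\emptyset&=\beta_\emptyset\circ\Big(\id\otimes\cS\big((\id\sqcup\mathcal T_M)\circ(\mathcal C_M\sqcup\id)\big)\Big)\\
&=\cS(\mathcal T_M)\circ\beta_{M\sqcup M^*}\circ\big(\id\otimes\cS(\mathcal C_M\sqcup\id)\big)
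=u\cdot\cS(\mathcal T_M)\circ\boxtimes.
\end{align*}

For general $M$, choose bands $P\subset T\setminus T_0$ joining the components of $\partial T$ in a tree. Then $M_P$ has connected suture, and $Y$ is also a closure of $M_P$. In $\BSut$,
$$\mathcal T_{M_P}\circ(P^+\sqcup P^+)=\mathcal T_M\circ\big((P^-\circ P^+)\sqcup\id\big),$$
and similarly for the cotrace. Since $\cS(P^-\circ P^+)=\id$, the claim for $M$ follows from the claim for $M_P$.
\end{proof}

\subsection{The sign}

The following proof applies equally to $\cS$ and to the functors $\SHM$ and $\SHI$ constructed in the next two sections.

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Let $N$ be $S^1\times S^2$ minus a ball, with one suture. Define $\mathcal V_1,\mathcal V_2:\emptyset\ra N$ by first attaching a contact $0$-handle, and then a $4$-dimensional $1$-handle or a $2$-handle along a $0$-framed unknot, respectively. Let $v_1,v_2$ be the images of $1$.

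The two $4$-manifolds have equal signatures, and their Euler characteristics differ by $2$. So $v_1$ and $v_2$ have opposite degrees, by (H1). Attaching a canceling $4$-dimensional handle and removing the $0$-handle gives a morphism $N\ra\emptyset$ which sends $v_i$ to $\pm1$. Hence $2(v_i\boxtimes v_i)\neq0$.

Let $f$ exchange the components of $N\sqcup N$. In $\BSut$ we have $f\circ(\mathcal V_i\sqcup\mathcal V_i)=\mathcal V_i\sqcup\mathcal V_i$. A functor as in the theorem would therefore assign to $f$ a map fixing both $v_1\boxtimes v_1$ and $v_2\boxtimes v_2$. But on products this map is the Koszul symmetry, up to one overall sign. It therefore acts on these two elements by opposite signs, a contradiction.
\end{proof}

\section{Integer coefficients}\label{sec:int}
\subsection{Removing the local coefficients}

Let $Y$ be a closure and $\zeta$ a cycle in a level of the neck. Perform excision with $R\times S^1$, carrying the cycle $\zeta$, and insert a generator of its Floer group. As in \cite[Lemma 4.9]{KM10}, this gives, for any other cycle $\zeta_0$ disjoint from that level, an isomorphism
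$$\rho_\zeta:HM(Y|R;\Gamma_{\zeta_0})\ra HM(Y|R;\Gamma_{\zeta_0+\zeta}),$$
well defined up to an integral unit. Its cobordism is $Y\times I$ with a copy of $R\times D^2$ removed. Filling this copy back in shows that $\rho_0\doteq\id$. The associativity of excision then gives $\rho_{-\zeta}\rho_\zeta\doteq\id$, where the two cycles are canceled by an annulus. Since $\rho_\zeta$ is supported near a single level of the neck, these maps commute up to $\doteq$ with each other, with twist maps, with diffeomorphisms, and with special cobordisms.

We use $\rho_\eta$ to identify $H(Y)$ with $L(Y)\otimes\Nov$. Call an $\Nov$-linear map $f:L\otimes\Nov\ra L'\otimes\Nov$ \emph{constant} if $f\doteq f_0\otimes1$ for some $f_0:L\ra L'$. Comparing lowest terms shows that $f_0$ is then unique up to sign.

The canonical maps in a fixed genus, and the maps of elementary cobordisms, are constant. Their constant parts are the corresponding untwisted maps. The untwisted canonical maps are those of \cite[Theorem 1.10]{BS15}, and in particular they do not depend on the markings. (This also follows by repeating the proofs of Lemma \ref{lem:relator} and Proposition \ref{prop:canonical} without $T_0$.) It remains to show that the product $m$ is constant. For a positive integer $s$, let $\psi_s$ be the substitution $t\mapsto t^s$.

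\begin{lem}\label{lem:descent}
Let $L,L'$ be finitely generated $k$-modules and $f:L\otimes\Nov\ra L'\otimes\Nov$ an $\Nov$-linear map. If $\psi_s(f)\doteq f$ for every $s$, then $f$ is constant.
\end{lem}

\begin{proof}
Write $f=\sum f_\alpha t^\alpha$, with $f_\alpha\in{\rm Hom}(L,L')$. We may assume that $f\neq0$ and, after multiplying by a power of $t$, that its lowest term is $f_0$. Choose $\epsilon>0$ with $f_\alpha=0$ for $0<\alpha<\epsilon$. Write $f=u_s\psi_s(f)$. The lowest term of the integral unit $u_s$ must have exponent $0$, so $f$ and $u_sf_0$ agree in all exponents below $s\epsilon$. Letting $s\ra\infty$, we find that each $f_\alpha$ equals $n_\alpha f_0$ for an integer $n_\alpha$. Take $n_0=1$, and $n_\alpha=0$ whenever $f_\alpha=0$. Then $f=(\sum n_\alpha t^\alpha)f_0$, and the series is an integral unit.
\end{proof}

The support of $\rho$ meets the round handle, so the next lemma needs an argument.

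\begin{lem}\label{lem:commute}
Consider the cobordism from $Y_1\sqcup Y_2$ to $Y_1*Y_2$, with its $2$-chain multiplied by a positive integer $r$. Let $a\subset T_1\setminus T_0$ be a non-separating curve and $s$ an integer. Then
$$m\circ(\rho_{sa}\otimes\id)\doteq\rho_{sa}\circ m,$$
where on the left the $2$-chain includes the additional cylinder $sa\times I$.
\end{lem}

\begin{proof}
For $Y=Y_1$ or $Y_1*Y_2$, let $Y'$ be the outgoing end of the twist cobordism along $a$. Besides the usual map $\Theta_a$, this cobordism gives a map
$$\Theta'_a:HM(Y|R;\Gamma_{r\eta+sa})\ra HM(Y'|R;\Gamma_{r\eta}),$$
in which $sa$ is capped off by $s$ times the core disk. We claim that
\begin{equation}\label{eq:core}
\Theta'_a\circ\rho_{sa}\doteq\Theta_a.
\end{equation}
Slide the handle into the end $R\times S^1$ of the excision cobordism, as in \eqref{eq:slide}. Since $\rho_0\doteq\id$, it suffices to show that
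$$\Theta'_a:HM(R\times S^1|R;\Gamma_{sa})\ra L(B_{\tau_a})\otimes\Nov$$
is an isomorphism.

The twist cobordism with the chain $sa\times I$ does induce an isomorphism, because $\rho_{sa}$ conjugates it to the untwisted map. In $B_{\tau_a}$ the curve $a$ bounds a $2$-chain, and adding this chain to the cylinder changes the map by an isomorphism. The resulting chain and the core disk differ by a closed $2$-cycle. Since $a$ has infinite order in $H_1(R\times S^1)$, this cycle is homologous to one in $R\times S^1$. Only one spin${}^c$ structure on $R\times S^1$ contributes, so the two maps differ by a power of $t$. This proves \eqref{eq:core}.

Thus $\rho_{sa}\doteq(\Theta'_a)^{-1}\circ\Theta_a$. Both factors are supported near $a$, and so commute with the round handle.
\end{proof}

\begin{prop}\label{prop:constant}
For closures of sufficiently large genus, the product and the stabilization are constant.
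\end{prop}

\begin{proof}
Multiply the $2$-chain of the product cobordism by $s$, and use $\rho_{s\eta}$ on all three closures. This gives a map
$$m_s:L(Y_1)\otimes L(Y_2)\otimes\Nov\ra L(Y_1*Y_2)\otimes\Nov.$$
Multiplying all cycles and chains by $s$ replaces $t$ by $t^s$ in every matrix entry. Hence $m_s\doteq\psi_s(m_1)$. By Lemma \ref{lem:product}, $m_s$ commutes with the untwisted canonical maps, so it may be computed using any closures of the given genera and any markings. It is commutative and associative up to $\doteq$.

Take closures $Y_1,Y_2,Y_3$ of $M_1,M_2,M_3$, where $Y_2$ has two disjoint markings on which its gluing map is the identity. Join $Y_1$ to the first marking by a round handle with weight $1$, and $Y_3$ to the second with weight $s$. The two handles are disjoint and may be attached in either order. While one is attached, the cycle belonging to the other is carried along as a cylinder, and Lemma \ref{lem:commute} removes it. We obtain
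\begin{equation}\label{eq:EH}
m_s\circ(m_1\otimes\id)\doteq m_1\circ(\id\otimes m_s).
\end{equation}

Suppose $M_2=\emptyset$, and suppose that $m_s\doteq m_1$ is known for the pair $(Y_2,Y_3)$. Then \eqref{eq:EH} and associativity give
$$m_s\circ(m_1\otimes\id)\doteq m_1\circ(m_1\otimes\id).$$
The map $m_1\otimes\id$ is an isomorphism, because $L(Y_2)$ is free. So $m_s\doteq m_1$ for the pair $(Y_1*Y_2,Y_3)$.

We apply this twice. If $M_3=\emptyset$, including the case $Y_3=Y_e$, the hypothesis holds: both maps are isomorphisms between free modules of rank one, defined for $k=\Z$. So $m_s\doteq m_1$ whenever one factor is a closure of $\emptyset$ and the other has large genus. By commutativity, this is the hypothesis for arbitrary $M_3$. Hence $m_s\doteq m_1$ for arbitrary $M_1$ and $M_3$, in large genus. Now apply Lemma \ref{lem:descent}.
\end{proof}

\subsection{Proofs of the main theorems for monopoles}

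Define $\SHM(M;k)$ from the groups $L(Y)$ of closures of large genus, using the constant parts of the canonical maps and of the stabilizations. The ring $\Nov$ is faithfully flat over $k$, so the constant part of an isomorphism is an isomorphism. Define the cobordism maps and the product to be the constant parts of those of $\cS$. Constant parts are unique up to sign and respect compositions and tensor products. Therefore every identity satisfied by $\cS$ holds for $\SHM(-;k)$. This gives the functor in Theorem \ref{thm:main}, together with properties (1) and (3).

For property (2), note that our closures are marked closures in the sense of \cite{BS15}. Up to units, the maps $C_*$, the twist maps and the stabilizations are instances of the canonical maps defined there. The value of a sorted word is the formula for the cobordism map in \cite[Corollary 5.10]{Li}.

Corollary \ref{cor:gluing} is the special case of boundary cobordisms, since a contact handle decomposition gives a word. Finally, the relation $\rho_{-\eta}\rho_\eta\doteq\id$ shows that the twisted pairing and copairing of $Y$ are constant, and that their constant parts are the untwisted ones. So Theorem \ref{thm:trace} for $\SHM(-;k)$ follows from Proposition \ref{prop:trace}. \qed

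\section{Instantons}\label{sec:inst}
\subsection{The formal properties}

Now let $\Lambda=\R$. We use the same closures, cycles and $2$-chains, which now specify the bundles. The bundle dual to $\eta$ is admissible, since $\eta$ meets $c\times S^1$ once. Let $H(Y)$ be the simultaneous generalized eigenspace in $I_*(Y;\R)_\eta$ on which $\mu(R)$ has eigenvalue $-\chi(R)$ and each point class has eigenvalue $2$. It is $\Z/2$-graded.

Property (H1) holds, with one proviso. If a gluing creates a cycle among the components of the cobordisms, the composition law has an extra power of $2$, coming from central gauge transformations. This happens only in section \ref{sec:cotrace}, in comparisons that are made up to a fixed unit. Property (H3) is \cite[Theorem 7.7]{KM10}, which requires the cycle to meet each excision surface in one point. Property (H2) holds when the cycle meets the fiber in one point \cite[section 7]{KM10}, \cite[section 9]{BS15}.

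To apply these results to $R$, let $\alpha=\{p\}\times S^1$, with $p\in T_0$. Take the product with $T^3=T^2\times S^1$, carrying the cycle $\eta+\alpha$. The relevant eigenspace for $T^3$ is a line on which $\mu(T^2)$ vanishes. We obtain an isomorphism
\begin{equation}\label{eq:alpha}
H(Y)_\eta\cong H(Y)_{\eta+\alpha},
\end{equation}
which commutes with twist cobordisms, special cobordisms and stabilizations. The same excision shows that the eigenvalue bound of \cite[Corollary 7.2]{KM10} holds for each component of $R$ with the cycle $\eta$. This bound replaces the adjunction inequality. Using \eqref{eq:alpha}, we also see that $H(Y)$ is a line for a closure of a product sutured manifold, and for $Y_e$.

In place of (H4) we use Floer's exact triangle \cite[Theorem 2.1]{Sc}, whose maps commute with $\mu(R)$ and the point class. In one of its three terms, which we may choose, the bundle is modified by the core of the surgery. In Lemma \ref{lem:rank} we add $\alpha$ and choose this term to be one of the two surface bundles. Its group is still a line, so the group of $Q$ has dimension $0$ or $2$, as before.

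Only Lemma \ref{lem:relator} remains. Using \eqref{eq:alpha}, and giving $B_\varphi$ the cycle $\alpha$, its proof shows that the $\Theta_a$ are isomorphisms. It also shows that a relator $\omega$ acts by a scalar $\lambda(\omega)\in\R^\times/\pm1$, which is independent of $M$ and $h$. We must arrange that $|\lambda(\omega)|=1$.

\subsection{Normalization}

For real numbers $x$ and $y$, multiply the map of every cobordism $W$ between closed $3$-manifolds by
$$\exp\big(x\chi(W)+y\sigma(W)\big).$$
Both $\chi$ and $\sigma$ are additive under composition and disjoint union, so all the properties above are preserved. Let $\lambda_{x,y}(\omega)$ be the scalar in the rescaled theory.

\begin{prop}\label{prop:normalize}
There is a unique pair $(x,y)$ such that $|\lambda_{x,y}(\omega)|=1$ for every relator $\omega$, in every genus.
\end{prop}

\begin{proof}
Fix a genus $g\geq6$. Let $\mathcal F$ be the free group on the isotopy classes of non-separating curves in $R_+\setminus T_0$, and let $\mathcal N$ be the kernel of $\mathcal F\ra G$. The function $\ell_{x,y}=\log|\lambda_{x,y}|$ is a homomorphism $\mathcal N\ra\R$. It is invariant under conjugation by $\mathcal F$, because $\lambda_{x,y}$ is independent of $h$. It is also invariant under the action of $G$ on curves, by diffeomorphism invariance. Let $\mathcal A$ be the vector space of all homomorphisms $\mathcal N\ra\R$ with these two properties. We have
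$$\ell_{x,y}=\ell_{0,0}+x\chi+y\sigma,$$
where $\chi(\omega)$ is the exponent sum of $\omega$, and $\sigma(\omega)$ is the signed sum of the signatures of its twist cobordisms between mapping tori. In particular, $\chi$ and $\sigma$ lie in $\mathcal A$.

The group $G$ is the mapping class group of a surface of genus $g-1\geq5$ with one boundary component. So $H_1(G)=0$ and $H_2(G)\cong\Z$ \cite{Ha,KS}. Hopf's formula gives an exact sequence
$$0\ra H_2(G)\ra\mathcal N/[\mathcal F,\mathcal N]\ra\mathcal F^{ab}\ra0.$$
An element of $\mathcal A$ which vanishes on $H_2(G)$ factors through a $G$-invariant homomorphism on $\mathcal F^{ab}$. Since $G$ acts transitively on non-separating curves, such an element is a multiple of $\chi$. Hence $\dim\mathcal A\leq2$.

Let $\omega_1$ be a lantern relator and $\omega_2$ a $3$-chain relator, both formed from non-separating curves in $T\setminus T_0$. By \cite{EN},
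$$(|\chi(\omega_1)|,|\sigma(\omega_1)|)=(1,1),\qquad(|\chi(\omega_2)|,|\sigma(\omega_2)|)=(10,6).$$
So $\chi$ and $\sigma$ form a basis of $\mathcal A$. There is thus a unique pair $(x,y)$ with $\ell_{x,y}=0$, and it is determined by the two equations $\ell_{x,y}(\omega_i)=0$.

Finally, take $M=\emptyset$. In every rescaled theory, stabilization is an isomorphism of lines which commutes with the twist maps. So $\ell_{x,y}(\omega_i)$ is unchanged when $\omega_i$ is regarded as a relator in genus $g+1$. The pair $(x,y)$ is therefore the same in every genus.
\end{proof}

With this normalization each $\lambda(\omega)$ is a real number of absolute value one, so Lemma \ref{lem:relator} holds. Sections \ref{sec:nat} to \ref{sec:cob} now apply with $\Lambda=\R$, and we define $\SHI$ to be the resulting functor $\cS$. Under \eqref{eq:alpha}, our closures become marked odd closures in the sense of \cite{BS15}, and our maps become non-zero multiples of those of \cite{BS15,Li}. This proves Theorem \ref{thm:main}, Corollary \ref{cor:gluing}, and Theorems \ref{thm:trace} and \ref{thm:sign} for instantons. \qed

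\end{document}
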